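# The electron removal spectrum of the inverse-square t–J model and the form factors of the Haldane–Shastry chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the electron removal spectral function of the supersymmetric $t$–$J$ model with inverse-square interaction, on a finite ring and at any filling. Each spectral weight is an explicit product times the square of a double sum. This is deduced from a more general result. In a Haldane–Shastry chain with any number of bosonic and fermionic colours, the matrix element of a one-site operator between any two vectors of an explicit eigenbasis is a single determinant of Izergin–Korepin type. We also obtain the dynamical charge structure factor of the $t$–$J$ model at all momenta.

## 1. Introduction

The supersymmetric $t$–$J$ model with inverse-square interaction was introduced by Kuramoto and Yokoyama [KY] as a doped version of the Haldane–Shastry spin chain [Ha, Sh]. On a ring of $N$ sites, its eigenstates $|c\rangle$ can be indexed by words in the letters $\uparrow,h,\downarrow$. Their energies $\mathcal E(c)$ and momenta $2\pi p(c)/N$ are explicit (see Section 2). If $O_j$ is an operator acting at site $j$, its correlation function in the ground state $|g\rangle$ is
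$$\langle g|O_j^\dagger(\tau)O_0|g\rangle=\sum_c|\langle c|O_0|g\rangle|^2\,e^{2\pi ij(p(c)-p(g))/N}\,e^{-i\tau(\mathcal E(c)-\mathcal E(g))}.$$
The dynamics of the model thus reduces to the spectral weights $|\langle c|O_0|g\rangle|^2$.

In 1994 Ha and Haldane [HH] found numerically which states contribute, and left the weights open. The weights have since been obtained for the addition of an electron [ASK, AYSK3], for the spin [AYSK2], and for the charge at momenta below the Fermi momentum [AYSK1]. The removal of an electron, which is the process measured by photoemission, has remained unsolved. To our knowledge the best result is that of Kato [Ka]. It concerns half filling and the states with one spinon, which carry three quarters of the weight there.

One obstacle is that removing an electron produces Yangian descendants, whereas the usual polynomial wave functions describe only highest weight states [Ka, AS]. Another is that the weights do not factorize. For instance, with $N=7$, $g=\,\uparrow\downarrow\uparrow h\downarrow\uparrow\downarrow$ and $c=h\uparrow\downarrow\uparrow h\downarrow\uparrow$, the removal weight is
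$$\frac{197^2}{2^9\cdot3^3\cdot5\cdot7^2}.\tag{1.1}$$

In this paper we give all the removal weights (Theorem 2, and Corollary 12 for half filling). The same formula gives the charge weights at every momentum. These results are exact for each finite ring. We do not take the limit $N\to\infty$.

We obtain them from a determinant formula for form factors between arbitrary excited states, valid for any number of bosonic and fermionic colours (Theorem 1). For the chains without holes, form factors were known from the ground state [HZ, YSAK] and between certain states with few spinons [Pe]. Jiang, Lamers and Miao [JLM] recently computed norms and overlaps of descendants within a Yangian multiplet of the spin-$\frac12$ chain.

The proof uses nonsymmetric Jack polynomials at $\alpha=0$. Up to a scalar, the projector that places a given particle at a given site is determined by its support and its commutation relations. We check that a certain determinant has these properties. Symmetrizing within each colour then produces domain wall partition functions of the 6-vertex model [Iz, FW], and these recombine into one bordered determinant. Bordered determinants of this kind, and their simplification by row operations coming from a rational identity, also occur in the Pieri rules for Jack polynomials in superspace [GJL].

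The article is organized as follows. Section 2 defines the chain and its eigenstates. Section 3 states the two theorems and the plan of their proofs, whose details are in Section 4. Section 5 treats half filling.

## 2. Definitions

Throughout, $N\ge2$. For a finite set of numbers $S$ we write
$$P_S(t)=\prod_{x\in S}(t-x),\qquad\Delta(S)=\prod_{x<y\in S}(y-x).$$
We also set
$$[t;x]=\frac1{(t-x)(t-x+1)}=\frac1{t-x}-\frac1{t-x+1}.$$
A primed product $\prod'$ omits its vanishing linear factors.

### 2.1. The chain

Fix a finite totally ordered set of colours, each either bosonic or fermionic. Identify the site $j$ with $e^{2\pi ij/N}$, and let $\psi^\dagger_{j,k}$ create a particle of colour $k$ there. The states of the chain have exactly one particle per site. The Hamiltonian and the one-site operators are
$$\mathcal H=\sum_{i<j}\frac{1-\mathcal P_{ij}}{2\sin^2(\pi(i-j)/N)},\qquad e_j^{ab}=\psi^\dagger_{j,a}\psi_{j,b},$$
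where $\mathcal P_{ij}$ exchanges the site labels $i$ and $j$.

Let $X$ be the set of orderings $z=(z_1,\dots,z_N)$ of the $N$th roots of unity, and let $M=\ell^2(X)$. On $M$ we use:

- the exchange $s_{ij}$ of $z_i$ and $z_j$, with $s_i=s_{i,i+1}$;
- the unitary operator $(\pi f)(z)=z_Nf(z_N,z_1,\dots,z_{N-1})$;
- the multiplication $D_r$ by the indicator function of $z_r=1$.

Consider the sector with $N_k$ particles of colour $k$. Cut $\{1,\dots,N\}$ into consecutive blocks $I_k$ of sizes $N_k$, and let $k_i$ be the colour of the block containing $i$. The map
$$f\mapsto\Big(\prod_kN_k!\Big)^{-1/2}\sum_{z\in X}f(z)\,\psi^\dagger_{z_1,k_1}\cdots\psi^\dagger_{z_N,k_N}|0\rangle$$
identifies the sector isometrically with the functions that are symmetric in each bosonic block and antisymmetric in each fermionic block. The Hamiltonian becomes $\mathcal H=\sum_{i<j}2(1-s_{ij})/|z_i-z_j|^2$.

Suppose that the colours $a$ and $b$ are equal or adjacent, and mark the initial sector with primes. There is then a position $r\in I_a\cap I_b'$ outside of which the blocks of the two sectors agree, and
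$$\langle f|e_0^{ab}|f'\rangle=\pm\sqrt{N_aN_b'}\;\langle f,D_rf'\rangle.\tag{2.1}$$
Since the order of the colours is ours to choose, any given pair of colours can be made adjacent.

### 2.2. Nonsymmetric Jack polynomials

Let $E_\eta(z;\alpha)$ be the monic nonsymmetric Jack polynomial, which is homogeneous of degree $|\eta|$. We use the following facts [KS, Sa].

**(J1)** The coefficients of $E_\eta$ are regular at $\alpha=0$, and $E_\eta(1,\dots,1;0)\ne0$.

**(J2)** $E_\eta$ is an eigenfunction of
$$\alpha z_i\partial_{z_i}+\sum_{j<i}\frac{z_i}{z_i-z_j}(1-s_{ij})+\sum_{j>i}\frac{z_j}{z_i-z_j}(1-s_{ij})+1-i$$
with eigenvalue $\bar\eta_i=\alpha\eta_i-\#\{j<i:\eta_j\ge\eta_i\}-\#\{j>i:\eta_j>\eta_i\}$.

**(J3)** $\pi E_\eta=E_{(\eta_2,\dots,\eta_N,\eta_1+1)}$. If $\eta_i\ne\eta_{i+1}$, then $\big(s_i-(\bar\eta_i-\bar\eta_{i+1})^{-1}\big)E_\eta$ is a multiple of $E_{s_i\eta}$.

For a permutation $w=(w_1,\dots,w_N)$, let $\mathrm{Des}(w)$ be the set of values $u$ such that $u+1$ stands to the left of $u$, and let $\mathrm{des}(w)$ be its size. We write $s_iw$ for $w$ with $w_i,w_{i+1}$ exchanged, and $w^+=(w_2,\dots,w_N,w_1)$. Define $F_w\in M$ by
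$$F_w(z)=\frac{E_\eta(z;0)}{E_\eta(1,\dots,1;0)},\qquad\eta_i=\#\{u\in\mathrm{Des}(w):u\ge w_i\}.$$
For this $\eta$ we have $\bar\eta_i=1-w_i$ at $\alpha=0$.

### 2.3. Eigenstates

Let $c=c_1\cdots c_N$ be a word in the colours, and put $W_k=\{x:c_x=k\}$ and $N_k=|W_k|$. A position $1\le u<N$ is a *descent* of $c$ if $c_u>c_{u+1}$, or if $c_u=c_{u+1}$ is fermionic. We again write $\mathrm{Des}(c)$ and $\mathrm{des}(c)$, and set
$$\mathcal E(c)=\sum_{u\in\mathrm{Des}(c)}u(N-u),\qquad p(c)=\sum_{u\in\mathrm{Des}(c)}u.$$

Let $\mathcal O(c)$ be the set of permutations with $w_i\in W_k$ for all $i\in I_k$. For $w\in\mathcal O(c)$ put
$$b_k^\pm=\prod_{i<j\in I_k}\Big(1\pm\frac1{w_j-w_i}\Big),\qquad\mathrm{sgn}_k=\prod_{i<j\in I_k}\mathrm{sign}(w_j-w_i),$$
$$\beta(w)=\prod_{k\text{ bos.}}b_k^+\prod_{k\text{ ferm.}}\mathrm{sgn}_k,\qquad\bar\beta(w)=\prod_{k\text{ bos.}}\mathrm{sgn}_k\prod_{k\text{ ferm.}}b_k^-.$$
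Finally, let
$$\Psi_c=\sum_{w\in\mathcal O(c),\ \mathrm{Des}(w)=\mathrm{Des}(c)}\beta(w)F_w,\qquad|c\rangle=\Psi_c/\|\Psi_c\|.$$

The vectors $|c\rangle$ form an orthonormal eigenbasis of $\mathcal H$ (Lemma 5). This construction is the frozen form of those in [BGHP, BF, TU], and the description of the spectrum by words is known [BBH]. We include proofs because we need the exact normalizations.

## 3. Form factors

### 3.1. Arbitrary eigenstates

A form factor consists of a factorized part and a determinant. The factorized part is built from
$$\mathcal N(c)=\prod_{u\in\mathrm{Des}(c)}\kappa_u\ \sideset{}{'}\prod_{c_x<c_y}|x-y+1|\ \sideset{}{'}\prod_{\substack{x<y\\c_x=c_y\text{ bos.}}}(y-x-1)(y-x)(y-x+1)\prod_{\substack{x<y\\c_x=c_y\text{ ferm.}}}\frac1{y-x},$$
where $\kappa_u=u!\,(u-1)!\,(N-u)!\,(N-u-1)!/N$.

We now define the determinant. Let $a,b$ be equal or adjacent colours. Let $c,c'$ be words such that $n_k:=N_k-\delta_{ka}=N_k'-\delta_{kb}\ge0$ for every $k$; for other words the form factor is zero. Set
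$$Y=\frac{P_{\mathrm{Des}(c)}}{P_{\mathrm{Des}(c')}},\qquad\rho_k=\frac{P_{W_k'}}{P_{W_k}},$$
$$\Theta_k(t)=Y(t)\prod_{l<k}\frac{\rho_l(t+1)}{\rho_l(t)}\times\begin{cases}\rho_k(t+1)&\text{if $k$ is fermionic,}\\1/\rho_k(t)&\text{if $k$ is bosonic.}\end{cases}$$
Let $V_k=W_k'$ if $k$ is fermionic, and $V_k=W_k$ if $k$ is bosonic. Consider the matrix with one row for each pair $(k,x)$ with $x\in V_k$, and with the following columns:

- for each $u=1,\dots,N-1$, a column with entries $\operatorname{Res}_{t=u}\Theta_k(t)[t;x]$;
- if $a$ is bosonic, a column with entries $\delta_{ka}$;
- if $b$ is fermionic, a column with entries $\delta_{kb}$.

This matrix is square, and we denote its determinant by $\mathrm{Det}_{c,c'}$.

**Theorem 1.** *The form factors of the chain are given by*
$$|\langle c|e_0^{ab}|c'\rangle|^2=\frac1{N^2}\,\frac{\mathcal N(c')}{\mathcal N(c)}\,\mathrm{Det}_{c,c'}^2.$$
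*They vanish unless $|\mathrm{des}(c)-\mathrm{des}(c')|\le1$.*

*Proof.* By (2.1) we need $\langle\Psi_c,D_r\Psi_{c'}\rangle$ and the norms. Proposition 7 expresses $\langle F_w,D_rF_{w'}\rangle$ as a determinant and gives the vanishing statement. Proposition 8 performs the sum over $w$ and $w'$, and Lemma 5 gives the norms. Substituting (4.4) and (4.11) into (2.1), and using $N_aN_b'\prod_kn_k!^2=\prod_kN_k!\,N_k'!$, we obtain the formula. ∎

### 3.2. The t–J model

Take three colours $\uparrow\,<h<\,\downarrow$, where the hole $h$ is bosonic and the electrons $\uparrow,\downarrow$ are fermionic. Then $\mathcal H$ is the $t$–$J$ Hamiltonian, up to a positive factor and terms depending only on the particle numbers [KY, AS]. The operator $e_j^{h\downarrow}$ removes an electron, $e_j^{\downarrow h}$ adds one, and $e_j^{hh}$, $e_j^{\downarrow\downarrow}$ are densities.

Let there be $Q$ holes and $2m=N-Q$ electrons. As in [HH] we take $m$ odd, so that the ground state is non-degenerate. By Lemma 9 it is indexed by
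$$g=(\uparrow\downarrow)^{(m-1)/2}\uparrow h^Q\downarrow(\uparrow\downarrow)^{(m-1)/2}.$$
Its holes occupy $J=\{m+1,\dots,N-m\}$.

Let $c$ be a word with $m$ letters $\uparrow$, and extend it by $c_0=\,\downarrow$ and $c_{N+1}=\,\uparrow$. With $0\le u\le N$, define
$$S_\downarrow=\{u:c_u=\,\downarrow,\ c_{u+1}\ne\,\uparrow\},\quad S_\uparrow=\{u:c_u\ne\,\downarrow,\ c_{u+1}=\,\uparrow\},\quad Z(c)=\{u:c_uc_{u+1}=\,\downarrow\uparrow\}.$$
The elements of $S_\uparrow\cup S_\downarrow$ are the *spinons* of $c$, and those of $H=W_h\setminus J$ are its *holons*. We also put
$$A=J\setminus W_h,\qquad\sigma_k=\sum_{c_x=k}x-\sum_{g_x=k}x.$$
We call $c$ *admissible* if $|A|\le1$, or if $A=\{e,e+1\}$ with $c_ec_{e+1}=\,\downarrow\uparrow$ (an *antiholon*).

A position $u$ is a descent exactly when $c_u=\,\downarrow$ or $c_{u+1}=\,\uparrow$. Hence
$$\mathrm{Des}(c)\cup\{0\}=(W_\uparrow-1)\sqcup S_\downarrow,\qquad\mathrm{Des}(c)\cup\{N\}=W_\downarrow\sqcup S_\uparrow.\tag{3.1}$$
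The word $g$ has no spinons, and $\rho_\uparrow\rho_h\rho_\downarrow=1$. For $c'=g$ we therefore get
$$\Theta_\uparrow=Y\rho_\uparrow(t+1)=P_{S_\downarrow},\qquad\Theta_\downarrow=Y\rho_\downarrow(t)=P_{S_\uparrow},\qquad\Theta_h=Y\rho_\uparrow(t+1)\rho_\downarrow(t)=\frac{P_{Z(g)}}{P_{Z(c)}}.\tag{3.2}$$

We next describe the part that does not factorize. Assume $Q\ge1$. For $y\in\{1,\dots,N\}\setminus J$ put
$$(\hat y,\lambda_y,\mu_y)=\begin{cases}\big(y,\ \Theta_{g_y}(y),\ \Theta_{g_y}(y-1)\big)&\text{if }y\le m,\\\big(y-1,\ \Theta_{g_y}(y-1),\ \Theta_{g_y}(y)\big)&\text{if }y>N-m.\end{cases}$$
Let $\overline{xy}$ be the set of integers between $x$ and $y$, both included. Define
$$\Lambda=\prod_{y\notin J}\lambda_y,\qquad\nu_y=\pm\sum_{x:\ g_x=\downarrow}\ \prod_{v\in\overline{xy},\ v\ne x}\mu_v\prod_{v\notin J\cup\overline{xy}}\lambda_v.$$
For $y\le m$ the sign is $+$ and the sum is restricted to $x\le y$. For $y>N-m$ the sign is $-$ and the sum is restricted to $x\ge y$. For a rational function $f$, set
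$$T[f]=\sum_{y\notin J}\nu_y\operatorname{Res}_{t=\hat y}f(t).$$
Finally, let
$$\Phi(t)=\frac{Q\,\Theta_h(t)}{(t-m)(t-N+m)},\qquad\Xi=\prod_{u=m+1}^{N-m-1}\Theta_h(u),$$
where $\Theta_h(u)$ is replaced by the residue if $u$ is a pole.

**Theorem 2.** *Let $Q\ge1$, let $O$ be one of the four operators in the table, and let $c$ be a word in the sector of $O|g\rangle$. Then $\langle c|O|g\rangle=0$ unless $c$ is admissible, in which case*
$$|\langle c|O|g\rangle|^2=\frac{\mathcal F(c)}{N^2}\left(\frac{\Xi\,\Delta(H)\,\Omega}{\prod_{x\in H,\,e\in A}(x-e)}\right)^2.$$
*Here*
$$\mathcal F(c)=\frac{N^{|S_\downarrow|}\,\Delta(J)\,\Delta(S_\uparrow)\,\Delta(S_\downarrow)}{\Delta(W_h)\prod\limits_{s\in S_\uparrow,\,s'\in S_\downarrow}|s-s'|\ \prod\limits_{s\in S_\uparrow}(s-1)!\,(N-s)!\ \prod\limits_{s\in S_\downarrow}s!\,(N-1-s)!},$$
*and $\Omega$ is as follows.*

| $O$ | $A\ne\emptyset$ | $A=\emptyset$ |
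|---|---|---|
| $e_0^{h\downarrow}$ (removal) | $T[Y]+\sigma_\uparrow\Lambda$ | $T[\Phi]-Q\Lambda$ |
| $e_0^{\downarrow h}$ (addition) | $\Lambda$ | does not occur |
| $e_0^{hh}$ (charge) | $\sigma_h\Lambda$ | $Q\Lambda$ |
| $e_0^{\downarrow\downarrow}$ | $\sigma_\downarrow\Lambda$ | $T[\Phi]$ |

*Proof.* Apply Theorem 1 with $c'=g$. Lemma 10 shows that $\mathcal N(g)/\mathcal N(c)=\mathcal F(c)$, and Proposition 11 evaluates $\mathrm{Det}_{c,g}$. ∎

For the words of the introduction we have $S_\downarrow=\{0\}$, $S_\uparrow=\{1,7\}$, $H=\{1,5\}$, $A=\{4\}$ and
$$Y=\frac{(t-1)(t-3)(t-6)}{(t-2)(t-5)},\qquad\Lambda=-3375,\qquad\nu_2=675,\qquad\nu_6=-810,\qquad\sigma_\uparrow=3.$$
Thus $\Omega=-900+2160-10125=-45\cdot197$. Together with $\Xi=1$ and $\mathcal F(c)=3/(2\cdot720^3)$, this gives (1.1).

**Remark 3.** By Theorem 1 and (3.1), a word with non-zero removal weight has at most three spinons. By admissibility it has at most three holons and one antiholon. These are the numbers observed in [HH]. In particular, only $O(N^7)$ words contribute.

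## 4. Proofs

### 4.1. Elementary results

Let $\varepsilon_x=(-1)^{N-1}$ if $x=N$, and $\varepsilon_x=1$ otherwise.

**Lemma 4.** *The $F_w$ form an orthogonal basis of $M$, and $\mathcal HF_w=\sum_{u\in\mathrm{Des}(w)}u(N-u)\,F_w$. With $d=w_{i+1}-w_i$ we have*
$$s_iF_w=\begin{cases}\frac1dF_w+\left(1-\frac1d\right)F_{s_iw}&\text{if }|d|\ge2,\\d\,F_w&\text{if }|d|=1,\end{cases}\qquad\qquad\pi F_w=\varepsilon_{w_1}F_{w^+}.\tag{4.1}$$
*Moreover, for a constant $C$ depending only on $N$,*
$$\|F_w\|^2=C\prod_{u\in\mathrm{Des}(w)}\frac{\kappa_u}{(N-1)!^2}\ \sideset{}{'}\prod_{i<j}|w_i-w_j+1|.\tag{4.2}$$

*Proof.* On $X$ we have $\sum_{j\ne i}z_i/(z_i-z_j)=(N-1)/2$. Hence (J2) becomes $\xi_iF_w=w_iF_w$, where
$$\xi_i=\frac{N+1}2+\sum_{j<i}\frac{z_i}{z_i-z_j}s_{ij}+\sum_{j>i}\frac{z_j}{z_i-z_j}s_{ij}.$$
These operators are self-adjoint and satisfy $\xi_{i+1}s_i-s_i\xi_i=1$.

Apart from the case $|d|=1$, the relations (4.1) follow from (J3). The constants are fixed by evaluation at $(1,\dots,1)$, and $\varepsilon_N$ is the value of $z_1\cdots z_N$ on $X$.

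Call a *move* a step $w\to s_iw$ with $|d|\ge2$, or a step $w\to w^+$. The first kind preserves descents. The second, with $x=w_1$, removes the descent $x-1$ (if $x>1$) and creates the descent $x$ (if $x<N$).

Moves and their inverses connect all permutations. Indeed, the permutations with a given descent set are the linear extensions of a poset, so they are connected by moves of the first kind. One of them ends with the smallest descent, and it equals $v^+$ for some $v$ with a smaller sum of descents.

The operators $\pi$ and $s_i-1/d$ with $|d|\ge2$ are invertible, and $F_{\rm id}=1$. So no $F_w$ is zero in $M$. The $F_w$ have distinct joint eigenvalues and therefore form an orthogonal basis. The relation between $\xi_i$ and $s_i$ gives $d\,\langle F_w,s_iF_w\rangle=\|F_w\|^2$. As $s_i$ is unitary, this settles the case $|d|=1$.

A move of the first kind multiplies both sides of (4.2) by $(d+1)/(d-1)$. A move of the second kind preserves the left side. It multiplies the primed product by
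$$N(N-1),\qquad\frac{(N-x+1)(N-x)}{x(x-1)},\qquad\frac1{N(N-1)}$$
for $x=1$, $1<x<N$ and $x=N$ respectively. In each case the product over descents changes by the inverse factor. This proves (4.2).

Finally, $\mathcal H$ commutes with permutations, $\mathcal H1=0$, and $z_1^{-1}\mathcal Hz_1=\mathcal H+N+1-2\xi_1$. The eigenvalue follows by moves, since $N+1-2x=x(N-x)-(x-1)(N-x+1)$. ∎

Write $\delta(c)=\prod_{k\text{ ferm.}}\Delta(W_k)\big/\prod_{k\text{ bos.}}\Delta(W_k)$.

**Lemma 5.** *The $\Psi_c$ form an orthogonal eigenbasis of the chain. The vector $\Psi_c$ has energy $\mathcal E(c)$ and is homogeneous of degree $p(c)$. For each $w$ occurring in $\Psi_c$,*
$$\beta(w)\|F_w\|^2=\gamma(c)\,\bar\beta(w)\prod_k\mathrm{sgn}_k,\tag{4.3}$$
*and*
$$\|\Psi_c\|^2=\gamma(c)\prod_kN_k!,\qquad\text{where }\gamma(c)=C\,(N-1)!^{-2\,\mathrm{des}(c)}\,\mathcal N(c)\,\delta(c)^2.\tag{4.4}$$

*Proof.* Let $i,i+1$ lie in one block. If $|d|\ge2$, the coefficient of $F_w$ in $s_i\Psi_c$ is $\beta(w)/d+(1+1/d)\beta(s_iw)$. This equals $\beta(w)$ in a bosonic block and $-\beta(w)$ in a fermionic block. If $|d|=1$, the condition on descents forces $d=1$ in a bosonic block and $d=-1$ in a fermionic block. So $\Psi_c$ has the required symmetry.

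Formula (4.3) follows from (4.2) one pair $i<j$ at a time. With $d=w_j-w_i$, a bosonic pair contributes $(d^2-1)/|d|$, or $2$ if $d=1$. A fermionic pair contributes its sign times $|d|(1-1/d)$.

It follows that $\|\Psi_c\|^2=\gamma(c)\sum_w\prod_{\text{bos.}}b_k^+\prod_{\text{ferm.}}b_k^-$. The summand vanishes if $\mathrm{Des}(w)\ne\mathrm{Des}(c)$, so we may sum over all of $\mathcal O(c)$. Now use the classical identity
$$\sum_{\sigma\in S_n}\mathrm{sgn}(\sigma)\prod_{i<j}(t_{\sigma(j)}-t_{\sigma(i)}\pm1)=n!\prod_{i<j}(t_j-t_i).\tag{4.5}$$
This gives (4.4). Distinct words of a sector involve disjoint sets of $F_w$, and their number is the dimension of the sector. ∎

### 4.2. Two identities

Let $V$ be a set of $n$ numbers. For an ordering $v$ of $V$ and variables $t_1,\dots,t_n$, put
$$U(t,v)=\prod_{i<j}(t_i-v_j+1)(t_j-v_i),\qquad\Delta(t)=\prod_{i<j}(t_j-t_i).$$
The following identities are classical. The second is a form of the Izergin–Korepin formula [Iz].

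**Lemma 6.** *We have*
$$\sum_v\mathrm{sgn}(v)\,U(t,v)=\Delta(V)\prod_{i<j}(t_i-t_j+1),\tag{4.6}$$
$$\sum_vU(t,v)\prod_{i<j}\Big(1+\frac1{v_j-v_i}\Big)=\frac{(-1)^{n(n-1)/2}}{\Delta(t)\Delta(V)}\det\Big(P_V(t_j)P_V(t_j+1)[t_j;x]\Big)_{x\in V,\ 1\le j\le n}.\tag{4.7}$$
*Up to sign, both remain true if all factors containing one variable $t_r$ are deleted and the column of $t_r$ is replaced by a column of ones.*

*Proof.* The left side of (4.6) is the determinant of the $n$ polynomials $\prod_{i<j}(t_i-x+1)\prod_{i>j}(t_i-x)$, of degree $n-1$ in $x$, evaluated on $V$. It is thus $\Delta(V)$ times a factor independent of $V$. Taking $V=\{t_1,\dots,t_n\}$ makes the matrix triangular and gives that factor.

Both sides of (4.7) are polynomials of degree at most $n-1$ in $t_n$. At $t_n=x\in V$, each side equals $\prod_{i<n}(t_i-x+1)\prod_{y\in V\setminus x}(x-y+1)$ times the same side for $V\setminus\{x\}$. Induction on $n$ proves (4.7).

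The last statement is obtained by taking the coefficient of $t_r^{n-1}$. ∎

### 4.3. The determinant for Jack polynomials

Let $\Pi(t)=t(t-1)\cdots(t-N)$. With $u$ ranging over $\{1,\dots,N-1\}$, define
$$\varphi_{w,i}(t)=\frac{\prod_{j<i}(t-w_j)\prod_{j>i}(t-w_j+1)}{\prod_{u\notin\mathrm{Des}(w)}(t-u)},\qquad\bar\varphi_{w,i}(t)=\frac{\prod_{j<i}(t-w_j+1)\prod_{j>i}(t-w_j)}{\prod_{u\in\mathrm{Des}(w)}(t-u)}.$$
If $u\notin\mathrm{Des}(w)$, then $u$ stands before position $i$ or $u+1$ stands after it. So $\varphi_{w,i}$ is a polynomial, of degree $\mathrm{des}(w)$. Likewise $\bar\varphi_{w,i}$ is a polynomial of degree $N-1-\mathrm{des}(w)$. Note that
$$\varphi_{w,i}(t)\,\bar\varphi_{w,i}(t)=\Pi(t)\,[t;w_i].\tag{4.8}$$

**Proposition 7.** *For all permutations $w,w'$,*
$$\langle F_w,D_rF_{w'}\rangle=\frac{(-1)^{N-r}\,\mathrm{sgn}(w')\,\|F_{w'}\|^2}{N\,(N-1)!^{\,\mathrm{des}(w)-\mathrm{des}(w')}}\ \det\left(\frac{\varphi_{w,i}(u)\,\bar\varphi_{w',i}(u)}{\Pi'(u)}\right)_{i\ne r,\ 1\le u\le N-1}.$$
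*This vanishes if $|\mathrm{des}(w)-\mathrm{des}(w')|\ge2$.*

*Proof.* We first take $r=N$. Let $\mathcal T$ be the set of orderings $t=(t_1,\dots,t_{N-1})$ of $\{1,\dots,N-1\}$. Define a linear map $R$ from $M$ to functions on $\mathcal T$ by
$$(RF_w)(t)=(N-1)!^{-\mathrm{des}(w)}\prod_{i<N}\varphi_{w,i}(t_i).$$
For a function $\phi$ on $\mathcal T$, let $\phi^{(i)}$ be $\phi$ with $t_i,t_{i+1}$ exchanged, and let $\phi^\circ(t)=\phi(t_{N-1},t_1,\dots,t_{N-2})$. Let $\pi'=s_{N-1}\pi$, so that
$$(\pi'f)(z)=z_{N-1}f(z_{N-1},z_1,\dots,z_{N-2},z_N).$$

*Step 1: intertwining.* We claim that, for $\phi=Rf$ and $i\le N-2$,
$$Rs_if=\phi^{(i)}+\frac{\phi-\phi^{(i)}}{t_{i+1}-t_i},\qquad R\pi'f=\frac{t_{N-1}-N}{t_{N-1}}\,\phi^\circ.\tag{4.9}$$

Let $U_w$ be the product of the numerators of the $\varphi_{w,j}(t_j)$, $j<N$. It equals $(t_i-w_{i+1}+1)(t_{i+1}-w_i)$ times a factor that is symmetric in $t_i,t_{i+1}$ and in $w_i,w_{i+1}$. Expanding this quadratic, we find
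$$U_w^{(i)}+\frac{U_w-U_w^{(i)}}{t_{i+1}-t_i}=\frac1dU_w+\Big(1-\frac1d\Big)U_{s_iw}.$$
Divide by the denominator belonging to $w$, which is symmetric in $t$. If $d\ne-1$, this is the first relation for $f=F_w$. If $d=-1$, then $s_iw$ has lost the descent $u=w_{i+1}$. The last term then becomes a polynomial multiple of $\prod_j(t_j-u)$, which vanishes on $\mathcal T$. The first relation follows in this case too.

For the second relation, put $x=w_1$ and $y=w_N$. Let $\ell_1(t)=t$, $\ell_N(t)=1/(t-N)$, and $\ell_x=1$ for $1<x<N$. With the convention $\varphi_{w,N+1}=\frac{t-N}t\varphi_{w,1}$, the definitions give
$$\varphi_{w^+,i}=\ell_x\,\varphi_{w,i+1}\quad(1\le i\le N),\qquad\prod_{u=1}^{N-1}\ell_x(u)=\varepsilon_x\,(N-1)!^{\,\mathrm{des}(w^+)-\mathrm{des}(w)}.\tag{4.10}$$
The products $U_{w^+}$ and $U_{s_{N-1}w^+}$ differ only in the factors $t_{N-1}-x+1$ and $t_{N-1}-y+1$. With $d=x-y$ we have
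$$\frac1d(t-x+1)+\Big(1-\frac1d\Big)(t-y+1)=t-y.$$
Hence $Rs_{N-1}F_{w^+}$ is obtained from $RF_{w^+}$ by replacing $\varphi_{w^+,N-1}(t_{N-1})$ with $\varphi_{w^+,N}(t_{N-1})$. When $d=-1$, the extra term vanishes on $\mathcal T$ as before. Now (4.1) and (4.10) give the second relation.

*Step 2: the support of $R$.* We have $\pi'^{N-1}=z_1\cdots z_{N-1}=(-1)^{N-1}z_N^{-1}$. By (4.9),
$$R\pi'^{N-1}=\prod_{u=1}^{N-1}\frac{u-N}u\,R=(-1)^{N-1}R.$$
So $Rz_N^{-1}=R$. Since $D_N=\frac1N\sum_{k=0}^{N-1}z_N^{-k}$, we get $R=RD_N$.

*Step 3: the dual map.* The vectors $F_w^*=F_w/\|F_w\|^2$ satisfy (4.1) with $1-1/d$ replaced by $1+1/d$. Put $\tilde w_i=N+1-w_i$, and define a linear map $\iota$ by
$$\iota F_w=\mathrm{sgn}(w)\,(-1)^{(N-1)\mathrm{des}(w)}F^*_{\tilde w}.$$
Comparing the two sets of relations gives $\iota s_i=-s_i\iota$ and $\iota\pi=(-1)^{N-1}\pi\iota$.

Let $(\bar Rf)(t)=(R\iota^{-1}f)(N-t_1,\dots,N-t_{N-1})$. For $\phi=\bar Rf$, the relations (4.9) become
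$$\bar Rs_if=-\phi^{(i)}+\frac{\phi-\phi^{(i)}}{t_{i+1}-t_i},\qquad\bar R\pi'f=(-1)^N\frac{t_{N-1}}{t_{N-1}-N}\,\phi^\circ.$$
We have $\varphi_{w,i}(N-t)=(-1)^{\mathrm{des}(w)}\bar\varphi_{\tilde w,i}(t)$. Therefore, up to a non-zero factor depending only on $N$,
$$(\bar RF_{w'})(t)=\mathrm{sgn}(w')\,(N-1)!^{\,\mathrm{des}(w')}\,\|F_{w'}\|^2\prod_{i<N}\bar\varphi_{w',i}(t_i).$$

*Step 4: identification.* The real span of the $F_w$ is stable under $s_i$ and $\pi'$. Define an operator $B$ on it by
$$\langle f,Bf'\rangle=\sum_{t\in\mathcal T}\mathrm{sgn}(t)\,(Rf)(t)\,(\bar Rf')(t),$$
and extend $B$ linearly to $M$. Changing the summation variable in the relations of Steps 1 and 3 gives
$$\langle s_if,Bf'\rangle=\langle f,Bs_if'\rangle,\qquad\langle\pi'f,B\pi'f'\rangle=\langle f,Bf'\rangle.$$
So $B$ commutes with $s_1,\dots,s_{N-2}$ and $\pi'$, and hence with $z_1,\dots,z_{N-1}$.

These functions separate the points of $X$, so $B$ is a multiplication operator. Its multiplier is symmetric in $z_1,\dots,z_{N-1}$, hence a function of $z_N$. By Step 2, $B=D_NB$. Thus $B$ is a multiple of $D_N$.

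The sum defining $\langle F_w,BF_{w'}\rangle$ is a fixed non-zero multiple of the right side of the proposition. For $w=w'=\mathrm{id}$ the matrix is unitriangular by (4.8), and both sides of the proposition equal $\|F_{\rm id}\|^2/N$. This proves the case $r=N$.

*Step 5: other values of $r$.* We have $\pi D_{r+1}=D_r\pi$. By (4.8) and (4.10), passing from $(w,w')$ to $(w^+,w'^+)$ shifts the $N$ functions $\varphi_{w,i}\bar\varphi_{w',i}$ cyclically and multiplies each of them by $\ell_{w_1}/\ell_{w_1'}$. The second formula of (4.10) accounts for the signs $\varepsilon$ and the powers of $(N-1)!$. The shift of the rows and the change in $\mathrm{sgn}(w')$ together give a factor $-1$. So the formula for $r+1$ implies the formula for $r$.

Finally, suppose $\mathrm{des}(w)\le\mathrm{des}(w')-2$. The $N-1$ polynomials $\varphi_{w,i}\bar\varphi_{w',i}$, $i\ne r$, then have degree at most $N-3$ and are linearly dependent. The opposite case follows because $D_r$ is self-adjoint. ∎

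### 4.4. Symmetrization

**Proposition 8.** *In the setting of Theorem 1, with $r$ as in (2.1),*
$$\langle\Psi_c,D_r\Psi_{c'}\rangle=\pm\frac{\gamma(c')}N\,(N-1)!^{\,\mathrm{des}(c')-\mathrm{des}(c)}\,\frac{\delta(c)}{\delta(c')}\,\Big(\prod_kn_k!\Big)\,\mathrm{Det}_{c,c'}.\tag{4.11}$$

*Proof.* On $\mathcal O(c')$, the sign $\mathrm{sgn}(w')$ is a constant times $\prod_k\mathrm{sgn}_k$. By (4.3) and Proposition 7, the left side of (4.11) equals
$$\pm\frac{\gamma(c')}N(N-1)!^{\,\mathrm{des}(c')-\mathrm{des}(c)}\sum_t\frac{\mathrm{sgn}(t)\,G(t)}{\prod_i\Pi'(t_i)}.$$
Here $t=(t_i)_{i\ne r}$ runs over the orderings of $\{1,\dots,N-1\}$, and
$$G=\sum_{w,w'}\beta(w)\bar\beta(w')\prod_{i\ne r}\varphi_{w,i}(t_i)\,\bar\varphi_{w',i}(t_i).$$
In this sum $\mathrm{Des}(w)=\mathrm{Des}(c)$ and $\mathrm{Des}(w')=\mathrm{Des}(c')$. All the products $\varphi_{w,i}\bar\varphi_{w',i}$ thus have the same denominator,
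$$L(t)=\prod_{u\notin\mathrm{Des}(c)}(t-u)\prod_{u\in\mathrm{Des}(c')}(t-u).$$

Keep this denominator and extend the sum to all of $\mathcal O(c)\times\mathcal O(c')$. If $\beta(w)\ne0$ then $\mathrm{Des}(w)\subseteq\mathrm{Des}(c)$, and if $\bar\beta(w')\ne0$ then $\mathrm{Des}(w')\supseteq\mathrm{Des}(c')$. Each added term is therefore a polynomial multiple of some $\prod_i(t_i-u)$, and does not change the values of $G$ on the orderings.

The extended sum factorizes over the colours. A variable $t_i$ of colour $k$ receives from the other colours the factor $C_k(t_i)$, where
$$C_k(t)=\prod_{l<k}P_{W_l}(t)P_{W_l'}(t+1)\prod_{l>k}P_{W_l}(t+1)P_{W_l'}(t).$$
Within colour $k$, the sum over the orderings of $W_k$ is (4.6) if $k$ is fermionic and (4.7) if $k$ is bosonic. After reversing the order of the block, the sum over the orderings of $W_k'$ is (4.7) if $k$ is fermionic and (4.6) if $k$ is bosonic. For a block containing $r$ we use the last statement of Lemma 6.

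Each colour thus gives one product $\prod_{i<j}(t_j-t_i\pm1)$ and one symmetric function, which is a determinant on $V_k$ divided by $\Delta(t)$. The remaining Vandermonde factors multiply to $\delta(c)/\delta(c')$. By (4.5), the signed average of $G$ over the permutations of the variables within each colour is
$$\pm\frac{\delta(c)}{\delta(c')}\prod_k\det\big(f_{k,x}(t_i)\big)_{x\in V_k,\ i\in I_k\setminus r},\qquad f_{k,x}(t)=\frac{C_k(t)P_{V_k}(t)P_{V_k}(t+1)[t;x]}{L(t)}.\tag{4.12}$$
A column of ones is appended when $|V_k|=n_k+1$, that is, when $k=a$ is bosonic or $k=b$ is fermionic.

Each $f_{k,x}$ is a polynomial. Indeed, let $u\notin\mathrm{Des}(c)$. If $c_u<k$ or $c_{u+1}>k$, an unprimed factor of $C_k$ vanishes at $u$. Otherwise $c_u=c_{u+1}=k$ is bosonic, and $(t-u)^2$ divides $P_{V_k}(t)P_{V_k}(t+1)$. The factors of $L$ with $u\in\mathrm{Des}(c')$ cancel in the same way, against the primed factors of $C_k$ or, for fermionic $k$, against $P_{V_k}(t)P_{V_k}(t+1)$.

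Since $\prod_lP_{W_l}(t+1)P_{W_l'}(t)=\Pi(t)\,Y(t)\,L(t)$, we have $f_{k,x}=\Pi\,\Theta_k\,[t;x]$. Hence
$$f_{k,x}(u)/\Pi'(u)=\operatorname{Res}_{t=u}\Theta_k(t)[t;x].$$
By the Laplace expansion along the rows of each colour, the sum over $t$ turns the product of determinants in (4.12) into $\pm\prod_kn_k!\cdot\mathrm{Det}_{c,c'}$. ∎

### 4.5. The ground state and the factorized part

We now turn to the $t$–$J$ model. In this subsection $Q\ge0$.

**Lemma 9.** *Among the words with $Q$ holes, $g$ is the only one of minimal energy.*

*Proof.* The descents cut a word into runs, each containing at most two electrons. The energy is the sum, over all pairs of letters, of the number of descents separating them.

Let $f(v)=v(2m-v)$. The pairs of electrons contribute $\sum\frac12\big(f(v)+f(v+n)\big)$. The sum is over the runs, where a run contains $n$ electrons and is preceded by $v$ electrons. As $n\le2$,
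$$\frac{f(v)+f(v+n)}2\ \ge\ \frac n2\cdot\frac{f(v)+f(v+n)}2=\frac12\int_v^{v+n}f-\frac{n^3}{12}\ \ge\ \frac12\int_v^{v+n}f-\frac n3.$$
The sum of these lower bounds does not depend on the word. It is attained exactly when the electrons fill $m$ consecutive runs.

The pairs formed by a given hole with the electrons contribute at least $2\sum_{|i|\le(m-1)/2}|i|$. Equality holds exactly when the hole lies in the middle one of $m$ consecutive filled runs. The pairs of holes contribute at least $0$. Only $g$ attains all three bounds. ∎

**Lemma 10.** *If $c$ has $m$ letters $\uparrow$, then $\mathcal N(g)/\mathcal N(c)=\mathcal F(c)$.*

*Proof.* For a Laurent polynomial $\chi=\sum\chi_nq^n$, let $\{\chi\}=\prod_{n\ne0}|n|^{\chi_n}$ and $\bar\chi(q)=\chi(1/q)$. The value $\{\chi\}$ is unchanged if any summand of $\chi$ is replaced by its bar. Identify a set of integers $S$ with $\sum_{x\in S}q^x$, and put $I=\{1,\dots,N\}$ and $D=\mathrm{Des}(c)$. Then $N^{\mathrm{des}(c)}\mathcal N(c)=\{\chi\}$, where
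$$\chi=q(I-W_\downarrow)(\bar I-\bar W_\uparrow)+\tfrac12\big(W_h\bar W_h-W_\uparrow\bar W_\uparrow-W_\downarrow\bar W_\downarrow\big)+(1+q)D\bar I.$$

By (3.1), $W_\uparrow=q(D+u)$ and $W_\downarrow=D+v$, with $u=1-S_\downarrow$ and $v=q^N-S_\uparrow$. After this substitution all terms containing $D$ cancel, up to bars. Dropping terms independent of $c$, we are left with
$$\tfrac12W_h\bar W_h-\tfrac12(u-v)(\bar u-\bar v)-u\bar I-qv\bar I.$$
Since $\bar I+1-q^{-N}=q\bar I$, this reduces in the same way to
$$\tfrac12W_h\bar W_h-\tfrac12(S_\uparrow-S_\downarrow)(\bar S_\uparrow-\bar S_\downarrow)+S_\uparrow\bar I+qS_\downarrow\bar I.$$
Applying $\{\cdot\}$ to these four terms gives $N^{|S_\downarrow|}\Delta(J)/\mathcal F(c)$, which is $\Delta(J)$ for $c=g$. Finally, $\mathrm{des}(c)-\mathrm{des}(g)=|S_\downarrow|$ by (3.1). ∎

### 4.6. Evaluation of the determinant

**Proposition 11.** *In the setting of Theorem 2, $\mathrm{Det}_{c,g}=0$ unless $c$ is admissible, in which case*
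$$\mathrm{Det}_{c,g}=\pm\frac{\Xi\,\Delta(H)\,\Omega}{\prod_{x\in H,\,e\in A}(x-e)}.$$

*Proof.* The matrix has an electron row for each $y\notin J$ and a hole row for each $x\in W_h$. Apart from the extra columns, it has the columns $\hat y$ and the *middle* columns $m<u<N-m$.

*The electron rows.* By (3.2), $\Theta_\uparrow$ and $\Theta_\downarrow$ are polynomials. So the electron rows vanish in the middle columns. In the columns $\hat y$ they form two triangular matrices, with total determinant $\pm\Lambda$. The definition of $\nu_y$ gives, by telescoping,
$$T\big[\Theta_{g_y}(t)[t;y]\big]=\Lambda\,\delta_{g_y,\downarrow}.\tag{4.13}$$

If $b=h$, we delete the electron rows and the columns $\hat y$, and keep a factor $\pm\Lambda$.

If $b=\,\downarrow$ and $\Lambda\ne0$, we first subtract from the column $\delta_{k\downarrow}$ the columns $\hat y$ with coefficients $\nu_y/\Lambda$. By (4.13) this clears its electron entries. The determinant is then, up to sign, that of the hole rows, with the columns $\hat y$ deleted and the column $\delta_{k\downarrow}$ replaced by $T\big[\Theta_h(t)[t;x]\big]$. This is a polynomial identity in the $\lambda_y$ and $\mu_y$, regarded as independent variables, so it also holds when $\Lambda=0$.

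*The middle columns.* If $u\notin Z(c)$, then $\Theta_h$ is regular at $u$. The column $u$ then has the entry $\Theta_h(u)$ in row $u$ and $-\Theta_h(u)$ in row $u+1$, when these hole rows exist, and zeros elsewhere.

Suppose that a string of $n$ holes of $c$ lies between two elements of $A$. Then $n+1$ columns are supported on $n$ rows, and the determinant vanishes. If $u,u+1\in A$ and $u\notin Z(c)$, the column $u$ is zero. As $Z(c)$ contains no two consecutive integers, only admissible words remain.

If $A=\emptyset$, replace one row of $J$ by the sum of all rows of $J$. This new row corresponds to the function $\Phi$. It vanishes in the middle columns, and has the entry $Q$ in the column $\delta_{kh}$ if that column is present.

In all cases, the middle columns outside $Z(c)$ are now supported on the unmodified rows of $J\setminus A$, where they form a square triangular matrix. We delete these rows and columns. If $|A|=2$, we also take the factor $\operatorname{Res}_{t=e}\Theta_h$ out of the column $e$. Together this produces the factor $\pm\Xi$.

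*A rational identity.* Let $\nabla f(t)=f(t)-f(t+1)$. From (3.2) and $\rho_\uparrow\rho_h\rho_\downarrow=1$ we get, for every polynomial $n(t)$,
$$\Theta_h\nabla(n\rho_h)=\Theta_\uparrow\nabla(n/\rho_\uparrow)+\Theta_\downarrow\nabla(n/\rho_\downarrow)-Y\nabla n.$$
For $k=\,\uparrow,\downarrow$, the function $n/\rho_k$ has only simple poles, located at positions $y$ with $g_y=k$. Expanding it in partial fractions and using (4.13), we obtain
$$T[\Theta_h\nabla(n\rho_h)]=\Lambda\sum\operatorname{Res}(n/\rho_\downarrow)-T[Y\nabla n],\tag{4.14}$$
where $\sum\operatorname{Res}$ is the sum of all finite residues.

*The case $A\ne\emptyset$.* The remaining rows are indexed by $H$, and $\rho_h=P_A/P_H$. Replace these rows by the combinations
$$\sum_{x\in H}\operatorname{Res}_{t=x}(t^i\rho_h)\cdot(\text{row }x),\qquad0\le i<|H|.$$
This multiplies the determinant by $\pm\prod_{x\in H,e\in A}(x-e)/\Delta(H)$. We must show that the new determinant is $\pm\Omega$, counting the factor $\Lambda$ kept when $b=h$.

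If $|A|=2$, the entry of row $i$ in the column $e$ is
$$\sum_{x\in H}\frac{x^iP_A(x)}{P_H'(x)}\,[e;x]=\sum_{x\in H}\frac{x^i}{P_H'(x)}=\delta_{i,|H|-1}.$$
So we may delete this column and the last row. For both $|A|=1$ and $|A|=2$ we are left with the rows $0\le i\le|H|-|A|$.

For these rows $t^i\rho_h$ is bounded at infinity, so row $i$ corresponds to the function $\Theta_h\nabla(t^i\rho_h)$. Its entry in the column $\delta_{kh}$ is $\sum\operatorname{Res}(t^i\rho_h)$, and its entry in the column $T$ is given by (4.14).

- For addition no row is left, and $\Omega=\Lambda$.
- For the two densities one row is left. We have $\rho_h=1+\sigma_h/t+\cdots$ and $1/\rho_\downarrow=1-\sigma_\downarrow/t+\cdots$. This gives $\sigma_h\Lambda$ and $-\sigma_\downarrow\Lambda$ respectively.
- For removal two rows are left. We have $\rho_h=t^{-1}+\sigma_ht^{-2}+\cdots$ and $1/\rho_\downarrow=t^{-1}-\sigma_\downarrow t^{-2}+\cdots$. Since $\sigma_\uparrow+\sigma_h+\sigma_\downarrow=0$, the determinant is
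$$\begin{vmatrix}1&\Lambda\\\sigma_h&T[Y]-\sigma_\downarrow\Lambda\end{vmatrix}=T[Y]+\sigma_\uparrow\Lambda.$$

*The case $A=\emptyset$.* For the two densities only the row of $\Phi$ is left, which gives $Q\Lambda$ and $T[\Phi]$. For removal there is also one holon $x$, and $\rho_h=1/(t-x)$. By (4.14) with $n=1$, its row is $(1,\Lambda)$. The row of $\Phi$ is $(Q,T[\Phi])$, so the determinant is $T[\Phi]-Q\Lambda$. ∎

## 5. The half-filled case

When $Q=0$ we have $N=2m$ and $g=(\uparrow\downarrow)^m$. The double sum then reduces to a single sum.

**Corollary 12.** *At half filling, $|\langle c|e_0^{h\downarrow}|g\rangle|^2=\mathcal F(c)\,\Omega^2/N^2$, where*
$$\Omega=\sum_{x=2,4,\dots,N}\ \prod_{v=1}^{x-1}\Theta_{g_v}(v)\prod_{v=x+1}^N\Theta_{g_v}(v-1),\qquad\Theta_\uparrow=P_{S_\downarrow},\quad\Theta_\downarrow=P_{S_\uparrow}.$$

*Proof.* There is a single hole row, which we remove by expanding along the column $\delta_{kh}$. We then expand along the column $\delta_{k\downarrow}$. The minor of row $x$ consists of two triangular blocks, and its cofactor is the summand above. Theorem 1 and Lemma 10 complete the proof. ∎

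If $c$ has a single spinon $s$, the sum telescopes to
$$\Omega=\prod_{v\text{ even}}(v-s)-\prod_{v\text{ even}}(v-1-s).$$
For $s=2k+1$ the weight is therefore
$$\frac2{\pi N^2}\,\frac{\Gamma(k+\frac12)\,\Gamma(m-k+\frac12)}{\Gamma(k+1)\,\Gamma(m-k)},$$
in agreement with [Ka, eq. (20)]. All other non-zero weights belong to words with three spinons. Corollary 12 thus also gives the part of the hole propagator that was left open in [Ka].
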